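# How relevant is the particle current in driven lattice gases?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how a particle current changes the critical behavior of two-dimensional driven lattice gases. An exact lattice inequality shows that the parallel bond energy of the infinitely driven gas (IDLG) cannot obey the scaling laws of the randomly driven gas (RDLG). At the RDLG fixed point the current is relevant, with crossover exponent $1-\gamma/4$ to all orders. At the driven fixed point we derive the logarithmic corrections caused by the marginal cubic coupling. Galilean invariance reduces them to one exponent $\theta$, with order parameter $m\sim|\tau|^{1/2}|\ln|\tau||^{\theta}$. An expansion in which both fixed points are perturbative shows that the flow connects them. It gives $\theta=3/7$ at one loop, and the two-loop correction is below one percent.

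&nbsp;

In equilibrium, symmetry and dimensionality usually suffice to identify a universality class. Away from equilibrium one must also decide which of the fluxes sustaining the steady state matter at large scales. The driven lattice gas (DLG) [1,2] is the standard testing ground for this question.

The DLG is a half-filled Ising lattice gas in which a field $E$ biases the jumps along one axis. Below a critical temperature it orders into stripes parallel to the field. The case $E=\infty$ is the IDLG. Redrawing the sign of the infinite field at each attempted jump gives the RDLG, which is anisotropic but carries no net current.

Both continuum theories proposed for these models are contained in

$$
\partial_t\phi=-|\nabla_\perp|^{b}\mu-\partial_\parallel J+\zeta,\qquad
\mu=\tau\phi-\kappa\nabla_\perp^2\phi+\frac\lambda6\phi^3,\qquad
J=\frac v2\phi^2-D\,\partial_\parallel\phi . \tag{1}
$$

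The Gaussian noise has covariance $2|\nabla_\perp|^b\delta(\mathbf r-\mathbf r')\delta(t-t')$, and $\lambda>0$. The physical value of $b$ is $2$; other values will be useful later. Exponents are transverse ones, and $\xi_\parallel\sim\xi_\perp^{1+\Delta}$.

For $v=0$, Eq. (1) is the *anisotropic diffusive system* (ADS), which describes the RDLG [3]. It has critical dimension $3$, with $z=4-\eta$ and $\Delta=1-\eta/2$. Its equal-time correlations are those of a uniaxial dipolar $\phi^4$ Hamiltonian.

For $v\neq0$, Eq. (1) is the *driven diffusive system* (DDS) [4]. It has critical dimension $5$, mean-field transverse exponents and $\Delta=(8-d)/3$. At its fixed point $\lambda$ is dangerously irrelevant for $d>2$ and marginal in $d=2$.

It was argued in [5] that $v$ vanishes at infinite drive. Achahbar, Garrido, Marro and Muñoz [6] then found the same data collapse for the IDLG and the RDLG, with $\beta\approx0.33$, $\gamma\approx1.22$ and $\Delta\approx1$. The proposal was criticized on symmetry grounds [7], and later simulations have separated the two models and favored the DDS [8,9].

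To our knowledge, two analytical gaps remain. The relevance of the current at the interacting ADS fixed point rests on naive power counting. Moreover, the flow of the marginal coupling at the DDS fixed point has not been computed. Its stability in $d=2$ is therefore undecided, and the logarithms had to be neglected in [8] for lack of a prediction.

Our objectives are: (i) to constrain the lattice models exactly; (ii) to find the exact crossover exponent of the current; (iii) to derive the logarithmic corrections in $d=2$; and (iv) to follow the flow from one fixed point to the other. The inequality in (i) is rigorous. The other results are renormalization group (RG) derivations, whose assumptions we state as they enter.

We start on a periodic lattice with $N=L_\parallel L_\perp^{d-1}$ sites and spins $s_{\mathbf r}=\pm1$. Particles jump to empty neighbors at rate $(1+P)/2$ along the field and $(1-P)/2$ against it. Thus $P=1$ is the IDLG and $P=0$ the RDLG. The transverse rates, which contain the temperature, are arbitrary.

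Let $e_{\mathbf r}=(1-s_{\mathbf r}s_{\mathbf r+\hat x})/2$ be the parallel bond energy, and let $\bar e\le 1$ be its stationary mean per site. For an allowed wave number $k\ne0$, set $\omega_k=1-\cos k$ and $s_k=N^{-1/2}\sum_{\mathbf r}\mathrm e^{-ikx}s_{\mathbf r}$, and define $e_k$ likewise. Put

$$
S_k=\langle|s_k|^2\rangle,\qquad
W_k=\Big\langle\Big|\,\omega_k\int_0^\infty \mathrm e^{-\omega_kt}\,e_k(-t)\,dt\,\Big|^2\Big\rangle .
$$

Here $S_k$ is the longitudinal structure factor. The quantity $W_k$ measures the energy fluctuation that survives averaging over one parallel diffusion time. *At every temperature, density and size,*

$$
\Big|\sqrt{S_k}-|P|\sqrt{2W_k/\omega_k}\,\Big|\le\sqrt{2\bar e}. \tag{2}
$$

To prove this, note that the expected spin current through a parallel bond, in a given configuration, is

$$
j_{\mathbf r}=\tfrac12(s_{\mathbf r}-s_{\mathbf r+\hat x})+P\,e_{\mathbf r}. \tag{3}
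$$

This is the local form of the known relation between current and energy at infinite drive [1,2]. Transverse jumps do not change $s_k$, so

$$
ds_k=-\omega_ks_k\,dt-P(1-\mathrm e^{-ik})\,e_k\,dt+dM,
$$

where $M$ is a martingale. Each parallel jump changes $s_k$ by an amount of squared modulus $8\omega_k/N$. Every row has as many particle-hole bonds as hole-particle bonds, so the mean total rate of these jumps is $N\bar e/2$. Hence $\langle|dM|^2\rangle=4\omega_k\bar e\,dt$.

Integrating from the infinite past gives

$$
s_k(0)=-P(1-\mathrm e^{-ik})\int_0^\infty \mathrm e^{-\omega_kt}e_k(-t)\,dt+\int_{-\infty}^0\mathrm e^{\omega_kt}\,dM(t).
$$

The two terms have mean squares $2P^2W_k/\omega_k$ and $2\bar e$. The triangle inequality gives Eq. (2).

Now take the IDLG in $d=2$, with $k=2\pi/L_\parallel$. Since $S_k\le N$ and $\omega_k\le k^2/2$,

$$
W_k\le\frac{\pi^2(\sqrt N+\sqrt2)^2}{L_\parallel^2}=O(L_\perp/L_\parallel). \tag{4}
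$$

Compare this with ADS scaling on lattices with $L_\parallel\propto L_\perp^{1+\Delta}$. There $z=2(1+\Delta)$, so $1/\omega_k$ is proportional to the critical relaxation time. Averaging over it leaves the size of the energy fluctuation unchanged, and $W_k\sim L_\perp^{\alpha/\nu}$ with $\alpha=2-2\beta-\gamma$. Equation (4) would then require $\alpha/\nu\le-\Delta$. The values of [6] give $\alpha/\nu\approx0.2$ and $\Delta\approx1$.

Therefore *the parallel energy of the IDLG cannot scale as the energy density of the RDLG class*. The proposal of [5,6] could survive only if this part of the Ising energy had no overlap with the critical energy density. No symmetry enforces such a cancellation. It also fails in the solvable limit of fast parallel jumps [10], where a row of magnetization $m$ has $\langle e\rangle=(1-m^2)/2$, so that $v=-P$ in units of the parallel rate.

We next compute the strength of the current as a perturbation of the ADS. With response field $\tilde\phi$, it adds $vO$ to the dynamic action, where $O=-\frac12\int(\partial_\parallel\tilde\phi)\phi^2$. In $d=3$ the canonical dimensions of $k_\perp,k_\parallel,\partial_t,\phi,\tilde\phi$ are $1,2,4,1,3$. The integrand of $O$ thus has dimension $7$.

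A counterterm for one insertion of $O$ must contain $\tilde\phi$. It must also be odd in the fields and odd under $x\to-x$. Up to total derivatives, $O$ is the only such operator of dimension at most $7$, so it renormalizes multiplicatively.

Consider the one-particle irreducible diagrams with legs $\tilde\phi\phi\phi$ and one insertion of $O$. Their superficial degree of divergence is $2$, which is used up by the factor $k_\parallel$ required by parity. If the external $\tilde\phi$ leg ends on a $\lambda$ vertex, the diagram carries a further factor $k_\perp^2$ and has no overall divergence. Otherwise the leg ends on $O$, and the diagram is $k_\parallel$ times an insertion of $\phi^2$.

Hence $O$ renormalizes exactly as the product of $\partial_\parallel\tilde\phi$ and the composite operator $\phi^2$. The latter is conjugate to $\tau$ in the dipolar Hamiltonian, so its dimension is $x_2=d+\Delta-1/\nu$. The field dimensions are $x_\phi=(d+\Delta-2+\eta)/2$ and $x_{\tilde\phi}=d+\Delta-x_\phi$ [3]. The RG eigenvalue of $v$ is then

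$$
y_v=z-(1+\Delta)+x_\phi-x_2=1+\frac1\nu-\frac{d+\Delta}{2}.
$$

Using $2-\alpha=\nu(d+\Delta)$, we find that *to all orders in $3-d$ the crossover exponent $\Phi=\nu y_v$ is*

$$
\Phi=\nu+\frac\alpha2,\qquad\text{that is,}\qquad \Phi=1-\frac\gamma4\quad\text{in } d=2. \tag{5}
$$

Both the measured $\gamma\approx1.22$ [6] and the two-loop value $\gamma\approx1.24$ [3] give $\Phi\approx0.7$. Irrelevance of the current would require $\gamma>4$.

Equation (2) gives an independent check. For small $P$ it yields $S_k\sim P^2L_\perp^{z+\alpha/\nu}$. This reaches the critical size $L_\perp^{2-\eta}$ when $|P|L_\perp^{1+\alpha/(2\nu)}\sim1$, in agreement with Eq. (5).

We now turn to the DDS fixed point. We work on the line

$$
d=4-b,\qquad 0<b\le2,
$$

which ends at the physical model. For $\lambda=0$, the parameters $\tau$ and $\kappa$ and the noise are not renormalized, because the only vertex carries a factor $k_\parallel$. Galilean invariance protects $v$ [4]. Therefore $z=2+b$, $2x_\phi=d+\Delta-2$ and $x_\phi+1+\Delta=z$. It follows that $\Delta=b$ and $x_\phi=1$, so $\lambda$ is marginal along the whole line.

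We make the assumption that underlies any use of [4] in $d=2$: this fixed point exists, and it has no relevant or marginal operators beyond those in Eq. (1). We expand in $\lambda$ but not in $v$.

Lower the transverse cutoff to $\Lambda=\mathrm e^{-l}$, and split the field into a slow part $\phi$ and a fast part $\psi$. Averaging over $\psi$ gives

$$
\delta\mu=\frac{\lambda}{2}\phi\,\langle\psi^2\rangle+\frac\lambda6\langle\psi^3\rangle,\qquad
\delta J=\frac v2\langle\psi^2\rangle . \tag{6}
$$

The time derivative and the transverse noise receive no corrections, since each vertex carries $k_\parallel$ or $|k_\perp|^b$ on its response leg.

The fast field feels $\phi$ through a drift $v\phi$, a mass $\tau_\phi=\tau+\lambda\phi^2/2$ and a quadratic vertex $\lambda\phi$. A uniform drift is removed by a Galilean transformation, so the drift enters only through its gradients.

The terms proportional to $dl$ in $\langle\psi^2\rangle$ and $\langle\psi^3\rangle$ are local transverse scalars of dimensions $2$ and $3$. They are respectively even and odd under $(x,\phi)\to(-x,-\phi)$. Apart from constants that shift $T_c$ and the regular part of the current, this leaves

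$$
\langle\psi^2\rangle=-A\,\tau_\phi\,dl,\qquad
\langle\psi^3\rangle=-3B\,\nabla_\perp^2\phi\;dl . \tag{7}
$$

The other allowed terms are $(\lambda\phi)^2$ in the first average, and $\lambda\phi\,\tau_\phi$ and $(\lambda\phi)^3$ in the second. They change the couplings only at relative order $\lambda^2$. For the same reason $A$ and $B$ may be evaluated at $\lambda=0$.

Their dependence on the parameters can be found exactly. The substitution

$$
t=t'/\kappa,\qquad x=|v|^{2/3}x'/\kappa,\qquad\phi=|v|^{-1/3}\phi' \tag{8}
$$

sets $\kappa=|v|=1$ and preserves the noise. The bare value of $D$ is forgotten at the fixed point. Thus $A=A_0\kappa^{-1}|v|^{-2/3}$ and $B=cA_0|v|^{-2/3}$, where $A_0$ and $c$ are universal numbers.

Set $w=A\lambda/2$, and let a dot denote $d/dl$. Inserting Eq. (7) into Eq. (6) gives, up to $O(w^2)$,

$$
\frac{\dot\tau}{\tau}=\frac{\dot v}{v}=-w,\qquad
\frac{\dot\lambda}{\lambda}=-3w,\qquad
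\frac{\dot\kappa}{\kappa}=c\,w . \tag{9}
$$

Since $w\propto\lambda\kappa^{-1}|v|^{-2/3}$,

$$
\dot w=-\frac{w^2}{\theta}+O(w^3),\qquad \theta=\frac{3}{7+3c}. \tag{10}
$$

In equilibrium marginal $\phi^4$ theories the corresponding exponent is $1/3$ [11]. Here the cubic term also weakens the drive that suppresses the fluctuations, and this replaces $3$ by $3-2/3$.

The fixed point is marginally stable if $A_0>0$ and $c>-7/3$, as we find below for small $b$. Then $w\simeq\theta/l$, and

$$
\tau\propto\tau_0\,l^{-\theta},\qquad v\propto l^{-\theta},\qquad\lambda\propto l^{-3\theta},\qquad\kappa\propto l^{1-7\theta/3},
$$

where $\tau_0\propto T-T_c$.

We stop the flow when $\kappa\Lambda^2=|\tau|$. There $w$ is small, so $\chi\propto1/|\tau|$, $m^2=6|\tau|/\lambda$ and $\xi_\perp^2\propto\kappa/|\tau|$. Equation (8) gives $\xi_\parallel\propto|v|^{2/3}\kappa^{-1}\xi_\perp^{1+b}$. Writing $\mathcal L=|\ln|\tau_0||$, *the critical behavior in two dimensions is*

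$$
\begin{aligned}
m&\sim|\tau_0|^{1/2}\mathcal L^{\theta}, &\qquad \chi&\sim|\tau_0|^{-1}\mathcal L^{\theta},\\
\xi_\perp&\sim|\tau_0|^{-1/2}\mathcal L^{1/2-2\theta/3}, &\qquad \xi_\parallel&\sim|\tau_0|^{-3/2}\mathcal L^{1/2-\theta/3}.
\end{aligned}\tag{11}
$$

The mean current is also singular. By Eqs. (6) and (7), its $\phi$-independent part obeys $\dot J_0=-wv\tau/\lambda$. By Eq. (9), $J_0+v\tau/\lambda$ is therefore constant along the flow. The singular part of the current above $T_c$ is thus $-v\tau/\lambda\propto\tau_0\mathcal L^\theta$. Below $T_c$ one adds $vm^2/2=-3v\tau/\lambda$.

Hence *$dJ/dT$ diverges as $\mathcal L^\theta$, with an amplitude exactly four times larger below $T_c$ than above it*. This ratio does not depend on $A_0$ or $c$. By Eq. (3) it can be measured from the parallel energy.

The critical Binder cumulant is of first order in the marginal coupling [8]. It therefore decays as $1/\ln L_\perp$ when the running aspect ratio $\kappa L_\parallel/(|v|^{2/3}L_\perp^3)$ is held fixed.

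It remains to find $A_0$ and $c$, and to check that the flow leaving the ADS reaches the DDS. The usual expansions cannot do the latter, since they are centered on different dimensions. For general $b$ these dimensions are $4-b/2$ and $4+b/2$. On the line $d=4-b$, *both fixed points are weakly coupled when $b$ is small*. Other modifications of the conservation law in driven systems were studied in [12].

Two operators, irrelevant only by an exponent $b$, are generated at one loop. They must be kept, as in the crossover between long- and short-range forces [13]. We therefore add $\frac12v'\partial_\parallel\phi^2-D'\partial_\parallel^2\phi$ to $\mu$, with $v'=D'=0$ initially. Set $\kappa=1$, $V=v+\Lambda^bv'$ and $\mathcal D=D+\Lambda^bD'$.

At one loop $\psi$ is Gaussian. With $q_\parallel^2=\Lambda^{-b}\mathcal Dk_\parallel^2$ and $q^2=k_\perp^2+q_\parallel^2$, its local structure factor $S$ satisfies

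$$
2\Lambda^b\big[1-(q^2+\tau_\phi)S\big]=V(\partial_\parallel\phi)\big(S-k_\parallel\,\partial S/\partial k_\parallel\big).
$$

Expand about $S=q^{-2}$ and integrate over a four-dimensional shell, on which $q_\parallel^2/q^2$ averages to $1/4$. With $K=1/(8\pi^2)$, the result is

$$
\langle\psi^2\rangle=-A\Big[\tau_\phi+\tfrac34\Lambda^{-b}V\partial_\parallel\phi\Big]dl,\qquad A=K\Lambda^{-b/2}\mathcal D^{-1/2}>0 .
$$

We insert this into Eq. (6), adding $\frac12v'\partial_\parallel\langle\psi^2\rangle$ to $\delta\mu$. This reproduces Eq. (9) with $c=0$, and also gives

$$
\dot v'=-wv'-\tfrac34w\Lambda^{-b}V,\qquad
\dot D=\tfrac38A\Lambda^{-b}vV,\qquad
\dot D'=\tfrac38A\Lambda^{-b}v'V .
$$

Define $f=A\Lambda^{-b}v^2/\mathcal D$, $X=V/v$, $Y=\mathcal D/D$ and $\Gamma=\dot{\mathcal D}/\mathcal D$. The complete one-loop flow at criticality is

$$
\begin{aligned}
\dot w&=w\big[\tfrac12(b-\Gamma)-3w\big], &\quad \dot X&=b(1-X)-\tfrac34wX,\\
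\dot f&=f\big[\tfrac32(b-\Gamma)-2w\big], &\quad \dot Y&=b(1-Y)+\tfrac38fXY(X-Y),
\end{aligned}\tag{12}
$$

with $\Gamma=\frac38fX^2+b(Y^{-1}-1)$ and $X(0)=Y(0)=1$.

The ADS fixed point is $f=0$, $w=b/6$. There $y_v=7b/12$, which at $b=2$ equals the one-loop value $7/6$ implied by Eq. (5). The DDS fixed point is $w=0$, $f=8b/3$. *Every solution of Eq. (12) with $f(0)>0$ converges to the DDS fixed point, however small the initial current.*

To see this, let $\bar w=\max(w(0),b/6)$ and $X_0=b/(b+3\bar w/4)$. The region $0\le w\le\bar w$, $X_0\le X,Y\le1$ is invariant, as the signs on its faces show. In this region $\Gamma\ge\frac38fX_0^2$, so $f$ is bounded too. Moreover,

$$
\frac{d}{dl}\ln\frac{w^3}{f}=-7w .
$$

If $\int w\,dl$ diverges, this identity forces $w\to0$. If the integral converges, then $w\to0$ because $\dot w$ is bounded. In either case Eq. (12) gives $X\to1$ and then $Y\to1$. Finally, $\dot f/f=\frac32b-\frac9{16}f+o(1)$, so $f\to8b/3$. In particular, no third fixed point intercepts the flow.

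The constant $c$ first appears at two loops. At this order we may evaluate the diagram at $b=0$, $d=4$ and $\kappa=D=\Lambda=1$, where $A=K$ and $f=Kv^2$. Take $\lambda=0$ and a fixed background drift $v\phi=uy^2/2$, with $y$ a transverse coordinate.

Let $R(\mathbf r,t)$ and $C(\mathbf r,t)$ be the response and correlation of the linear theory in this drift, between $(\mathbf r,-t)$ and the origin. Tadpoles vanish because the background does not depend on $x$. One current vertex gives

$$
\langle\psi^3\rangle=-3v\int_0^\infty dt\int d^4r\;R\,\partial_x(C^2). \tag{13}
$$

Let $g_t=(4\pi t)^{-2}\mathrm e^{-r^2/4t}$. To first order in $u$, the Feynman-Kac formula gives

$$
R=g_t+h(t,t)\,\partial_xg_t,\qquad C=\int_t^\infty dt_1\,\big[g_{t_1}+h(t,t_1)\,\partial_xg_{t_1}\big].
$$

Here $h(t,t_1)$ is the mean drift accumulated along a Brownian bridge from $0$ to $y$ of duration $t_1$. The drift counts positively until the noise acts, at time $(t+t_1)/2$, and negatively afterwards. The bridge has second moment $y^2s^2/t_1^2+2s(t_1-s)/t_1$ at time $s$. Integrating, with $t=1$ and $a=1/t_1$, we obtain

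$$
h(1,t_1)=\frac u2\Big[\frac{-3+3a+3a^2+a^3}{12a}\,y^2+\frac{3-a^2}{6a}\Big],
$$

and hence

$$
h(1,1)-h(1,t_1)=\frac{u(3+a)(1-a)}{24a}\,\big[(1+a)y^2-2\big].
$$

After an integration by parts in $x$, the term of order $u$ in Eq. (13) is

$$
-6v\int dt\int_t^\infty\! dt_1\int_t^\infty\! dt_2\int d^4r\,\big[h(t,t)-h(t,t_1)\big]\,\partial_xg_t\,\partial_xg_{t_1}\,g_{t_2}.
$$

Put $a=t/t_1$ and $a'=t/t_2$. The spatial integral is Gaussian, with variance $2t/(1+a+a')$ per coordinate. It leaves

$$
\langle\psi^3\rangle=\frac{vu}{4(4\pi)^4}\int\frac{dt}{t}\int_0^1\!\!\int_0^1\frac{(3+a)(1-a)\,a'}{(1+a+a')^4}\,da\,da' .
$$

The integral of $a'/(1+a+a')^4$ over $a'$ is

$$
\frac1{6(1+a)^2}-\frac1{6(2+a)^2}-\frac1{3(2+a)^3}.
$$

In the remaining integration the logarithms cancel, and the double integral equals $5/72$.

With $dt/t=2\,dl$ and $u=v\nabla_\perp^2\phi$, we get $\langle\psi^3\rangle=\frac5{576}Kf\,\nabla_\perp^2\phi\,dl$. Comparison with Eq. (7) gives $c=-5f/1728$. At $f=8b/3$,

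$$
c=-\frac{5b}{648}+O(b^2),\qquad
\theta=\frac37\Big[1+\frac{5b}{1512}+O(b^2)\Big]. \tag{14}
$$

*The DDS fixed point is therefore marginally stable for small $b$, and continuation to the physical value $b=2$ gives $\theta\approx0.43$.*

This continuation has the status of an ordinary $\epsilon$-expansion estimate. The two-loop value $c\approx-0.015$ is far from the instability threshold $-7/3$, but we have no bound on higher orders. The form of Eqs. (9) and (10) does not rely on small $b$. Given stability, neither do the relations among the exponents in Eq. (11) or the amplitude ratio $4$.

These results suggest why the two lattice models looked so similar in [6]. Neglecting $c$, Eq. (9) gives the effective exponents

$$
\beta_{\rm eff}\simeq\tfrac12-\tfrac w2,\qquad\gamma_{\rm eff}\simeq1+\tfrac w2,\qquad\nu_{\rm eff}\simeq\tfrac12+\tfrac w4 .
$$

These are also the one-loop ADS formulas, in which $w$ stays at $1/3$. With a current, $w$ tends to zero, but only as $\theta/\ln\xi_\perp$. The values of [6] correspond to $w\approx0.4$. Their sum $\beta+\gamma=1.55$ is close to the value $3/2$ that both theories give at this order. This comparison is only indicative, since those lattices had the ADS aspect ratio and $L_\perp\le50$.

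Finite fields need no separate treatment. The RG analysis uses only $v\ne0$, so it predicts the same asymptotic behavior for finite and infinite drive. For a weakly biased RDLG, Eq. (5) places the crossover at $|T-T_c|\sim|P|^{1/\Phi}\approx|P|^{1.4}$.

In summary, the parallel energy of the IDLG obeys a rigorous bound that RDLG scaling violates, and the current is a relevant perturbation of the RDLG with $\Phi=1-\gamma/4$. Within the expansion in $b$, the flow ends at the DDS fixed point, where the mean-field laws acquire the logarithms of Eq. (11). Two points remain unproved: that the parallel energy overlaps with the critical energy density at equal parallel and transverse attempt rates, and that the marginal stability found at small $b$ persists up to $b=2$. Measuring $S_k$ and the slope of the current on both sides of $T_c$ would test both.

&nbsp;
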